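\documentclass{jpsj2}

\title{Packing frustrated plaquettes: error classes of the toric code
and the ground-state energy of a spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{Lower bounds are proved for the ground-state energy per spin
$e(p)$ of the $\pm J$ Ising model on the square lattice with a fraction
$p$ of negative bonds. For the symmetric distribution we obtain
$e(1/2)>-1.429$. Error counting in the toric code gives $-1.560$, the
best explicit proved bound known to us is about $-1.46$, and the
numerical value is $-1.402$. The proof packs frustrated plaquettes with
an exactly solvable cellular automaton and enlarges the packing by local
exchanges. For general $p$ we give a polynomial bound which is exact
through order $p^3$. The number of equivalence classes of error patterns
is shown to have an exponential growth rate, which is maximal precisely
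for $p\ge p^*=(2+e(1/2))/4$. Hence $p^*>0.1427$.}

\kword{toric code, spin glass, $\pm J$ model, ground-state energy,
frustration, probabilistic cellular automaton}

\begin{document}
\maketitle

\section{Introduction}

Building on the correspondence between the toric code and the $\pm J$
Ising model \cite{DKLP}, Nishimori and Sollich (NS) \cite{NS} estimated
the number $C(p)$ of equivalence classes of error patterns with a
fraction $p$ of errors. Comparison of their upper and lower estimates
led to a lower bound on the ground-state energy per spin $e(p)$ on the
square lattice. This bound is trivial for $p\le 0.11$. At
$p=\frac12$ it equals $-1.560$, which is also the random-energy value
\cite{Derrida}, whereas numerically $e(\frac12)\approx -1.402$
\cite{CHK}. NS further found that $C(p)$ saturates somewhere between
$p=0.11$ and $p\approx 0.15$.

Stronger bounds follow from the geometry of frustration. Every
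frustrated plaquette contains an unsatisfied bond, and this gives
Kirkpatrick's bound $e(\frac12)\ge -\frac32$ \cite{Kirk,Wres}. Cutting
the lattice into larger fixed cells improves it only slowly \cite{PPS}.
Song \cite{Song} has recently expanded the energy in clusters of
frustrated plaquettes. His first term gives
$e(\frac12)\ge -47/32\approx -1.469$, and the further terms written out
there add less than $0.01$. This is the best explicit proved bound of
which we are aware. Two numbers closer to the true value have appeared,
but they have a different status. One is Song's estimate $-1.418$ for the
sum over all clusters, which comes from simulation. The other is the
value $-1.4219$ announced as a bound by Hoever and Zittartz. We know that
work through the account of Wreszinski \cite{Wres}, who points out that
it relies on the unproved analyticity of an expansion down to zero
temperature.

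The main purpose of the present paper is to prove
\begin{equation}
 e(\tfrac12)>-1.429 .
 \label{main}
\end{equation}
We do not enumerate clusters. We instead choose non-adjacent frustrated
plaquettes in one sweep across the lattice. The statistics of the sweep
are known exactly, so that clusters of all sizes are treated at once, and
local corrections to it can be evaluated in closed form. We also improve
the bounds for asymmetric distributions and identify the saturation point
of $C(p)$. All steps can be checked by hand.

Definitions and the basic inequality are collected in \S\ref{review}.
The relation of $C(p)$ to the energy is established in \S\ref{count}. A
bound on $e(p)$ for every $p$ is derived in \S\ref{lower1}. The sweep is
introduced in \S\ref{lower2}, and the proof of (\ref{main}) is completed
in \S\S\ref{lower3} and \ref{conflict}. The result is extended to
$p\ne\frac12$ in \S\ref{asym}, the bounds are compared in
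\S\ref{behaviour}, and \S\ref{conclusion} contains a discussion.

\section{Error patterns and frustration}
\label{review}

We first recall the facts about the code and the spin glass which will be
needed.

\subsection{Equivalence class and minimum weight}

The lattice is an $L\times L$ torus with $N=L^2$ sites and $n=2N$ bonds.
An {\em error pattern} assigns a sign $\tau_{ij}$ to each bond, and its
{\em weight} is the number of negative signs. Two patterns are equivalent
if $\tau'_{ij}=\tau_{ij}\sigma_i\sigma_j$ for some Ising spins
$\sigma_i$. There are $2^{N+1}$ classes, each with $2^{N-1}$ members. For
$0<p\le\frac12$, $C(p)$ is the number of classes which contain a pattern
of weight $\lfloor np\rfloor$.

Let $W(\tau)$ be the smallest weight in the class of $\tau$. The minimum
of the Hamiltonian $-\sum\tau_{ij}\sigma_i\sigma_j$ is $-n+2W$. We take
the bonds to be independently negative with probability $p$, denote the
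average by $[\cdots]$, and write
\begin{equation}
 e(p)=-2+2w(p),\qquad w(p)=\lim_{L\to\infty}\frac{[W]}{N}.
\end{equation}
To see that the limit exists, cut out $\lfloor L/\ell\rfloor^2$ disjoint
boxes of $\ell\times\ell$ sites. Their minimum weights $W_a$ with free
boundaries are independent. Counting the bonds left out, we have
\begin{equation}
 \sum_a W_a\le W\le \sum_a W_a+\frac{2N}{\ell}+O(\ell L).
 \label{boxes}
\end{equation}
Letting first $L$ and then $\ell$ grow shows that $W/N$ converges to a
constant, both in mean and in probability.

\subsection{Radii and packings}

A plaquette $P$ is {\em frustrated} if it has an odd number of negative
bonds. We then write $f_P=1$, and otherwise $f_P=0$. The frustrated
plaquettes form the syndrome, which is common to all members of a class.

On the dual lattice the negative bonds form a graph whose vertices of odd
degree are the frustrated plaquettes. This graph therefore contains
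bond-disjoint paths which join them in pairs \cite{Toulouse,BMRU}. Let
$d$ be the distance on the dual lattice, and give each frustrated
plaquette a {\em radius} $r_P\ge0$. Adding the lengths of the paths, we
find
\begin{equation}
 W\ge\sum_P r_P\qquad\mbox{if}\quad
 r_P+r_{P'}\le d(P,P')\ \mbox{ for all frustrated }P\ne P'.
 \label{radii}
\end{equation}
This is the usual dual bound for a matching problem. The choice
$r_P=\frac12$ gives Kirkpatrick's result.

We call a set of frustrated plaquettes a {\em packing} if no two of them
are neighbours, i.e.\ share a bond. Taking $r_P=1$ on a packing and
$r_P=0$ elsewhere shows that $W$ is at least the size of any packing.

\section{Counting equivalence classes}
\label{count}

We show in this section that the growth rate
\begin{equation}
 c(p)=\lim_{L\to\infty}N^{-1}\log_2C(p)
\end{equation}
exists, is concave and non-decreasing, and satisfies
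\begin{equation}
 c(p)=1\quad\mbox{if and only if}\quad
 p\ge p^*\equiv\frac{w(\frac12)}{2}=\frac{2+e(\frac12)}{4}.
 \label{saturation}
\end{equation}

Let $M(m)$ be the number of classes with $W\le m$, and put
$m=\lfloor np\rfloor$. Clearly $C(p)\le M(m)$. Conversely, the mean
weight within any class is $n/2\ge m$, and reversal of one spin changes
the weight by at most four. A class with $W\le m$ thus has a member with
weight between $m$ and $m+3$. It is therefore obtained from a class
counted in $C(p)$ by changing at most three bonds, and
\begin{equation}
 (n+1)^{-3}M(m)\le C(p)\le M(m)=2^{N+1}\Pr(W\le m).
 \label{CM}
\end{equation}
The probability here refers to the symmetric bond distribution.

By Cram\'er's theorem on sums of independent variables,
$-N^{-1}\log_2\Pr(\sum_aW_a\le np)$ tends to a convex, non-increasing
function $I_\ell(p)$ of $p\ge0$. We have $0\le I_\ell\le1$, because
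$W_a=0$ has probability $2^{-(\ell-1)^2}$. By (\ref{boxes}) and
(\ref{CM}), all limit points of $N^{-1}\log_2C(p)$ lie between
$1-I_\ell(p-2/\ell)$ and $1-I_\ell(p)$. By convexity these two values
differ by at most $2/(\ell p)$. Hence $c=1-\lim_\ell I_\ell$ exists and is
concave, non-decreasing and continuous.

For $p>p^*$ the probability in (\ref{CM}) tends to one, so that $c(p)=1$.
Continuity extends this to $p=p^*$. For $p<p^*$ we use McDiarmid's
inequality \cite{McD}: if a function of $k$ independent variables changes
by at most one when a single variable is altered, it lies $v$ or more
below its mean with probability at most $\exp(-2v^2/k)$. Each class has
exactly one member which is positive on a fixed spanning tree, so $W$ is
such a function of $k=N+1$ signs. With $v=2N(p^*-p)+o(N)$ we obtain
\begin{equation}
 c(p)\le 1-\frac{8}{\ln2}\,(p^*-p)^2\qquad(p\le p^*),
 \label{cup1}
\end{equation}
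which completes the proof of (\ref{saturation}).

A second upper bound is better at small $p$. Take $L$ even. The stars of
four bonds around the sites of one sublattice partition the bonds, and
each star can be reversed separately within a class. A pattern of minimum
weight has at most two errors in each star, and we may arrange that a
star with two errors has a positive east bond. Thus
$M(m)\le z^{-m}(1+4z+3z^2)^{N/2}$ for $0<z\le1$, and
\begin{equation}
 c(p)\le\min_{0<z\le1}\left\{\tfrac12\log_2(1+4z+3z^2)-2p\log_2z\right\}.
 \label{cup2}
\end{equation}
Replacing the polynomial by the larger $(1+z)^4$ gives the bound $2H(p)$
of NS, where $H$ is the binary entropy. A strict improvement of this kind
is known for general low-density parity-check codes \cite{IS}.

The two lower bounds of NS can be merged into one. Let $S_\pi$ be the
entropy, in bits, of the distribution of classes at error probability
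$p_0$. For any $m$,
$S_\pi\le1+\log_2M(m)+(N+1)\Pr(W>m)$, where the probability is now taken
at $p_0$. Choosing $m/N$ slightly above $w(p_0)$ and using the continuity
of $c$, we get
\begin{equation}
 c\bigl(\tfrac12w(p_0)\bigr)\ge\limsup_{L\to\infty}S_\pi/N .
 \label{clow}
\end{equation}
Their bounds follow from this, since $\frac12w(p_0)\le p_0$ and
$S_\pi\ge nH(p_0)-N$.

\section{Bounds on the ground-state energy}

We now construct radii and packings which depend on the bond
configuration. Through (\ref{saturation}) and (\ref{cup1}), the resulting
bounds on the energy also give explicit bounds on $C(p)$.

\subsection{Lower bound (I)}
\label{lower1}

Let $\theta=1-2p$ and
\begin{equation}
 a_k=\tfrac12(\theta^k+\theta^{4-k}),\qquad
 b_k=\tfrac12(\theta^k-\theta^{4-k}).
\end{equation}
The first bound, valid for every $p$, is
\begin{equation}
 e(p)\ge-2+b_0+Q_1+Q_2-Q_3+(Q_4+Q_1'),
 \label{bound1}
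\end{equation}
where
\begin{eqnarray}
 Q_1&=&\tfrac12(a_0^4-a_1^4),\nonumber\\
 Q_2&=&a_0^2(1+\tfrac12a_0)(b_0a_0^3-2b_1a_1^3),\nonumber\\
 Q_3&=&\tfrac12(b_0a_0^7-3b_1a_0^4a_1^3+b_1a_1^5a_2^2),\nonumber\\
 Q_4+Q_1'&=&\tfrac18b_0(a_0^8-a_1^4a_2^4).
 \label{Qs}
\end{eqnarray}
The term $b_0$ is the density of frustrated plaquettes, which appears in
Kirkpatrick's bound. The term $Q_1$ is the first correction in Song's
expansion.

To prove (\ref{bound1}), call a frustrated plaquette {\em isolated} if it
has no frustrated neighbour and a {\em leaf} if it has exactly one. A
{\em hub} is a frustrated plaquette with $\lambda\ge2$ leaves among its
neighbours. We assign the radii
\begin{itemize}
\item $\frac32$ to an isolated plaquette with no frustrated plaquette at
distance two,
\item $1$ to the other isolated plaquettes and to the leaves next to a
hub,
\item $0$ to the hubs, and $\frac12$ to all other frustrated plaquettes.
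\end{itemize}
If one of two frustrated neighbours has a radius above $\frac12$, it is a
leaf and the other is its hub. At distance two both radii are at most
$1$, and at larger distances both are at most $\frac32$. The condition in
(\ref{radii}) therefore holds.

Compared with uniform radii $\frac12$, a hub and its leaves gain
$\frac12(\lambda-1)$. For $0\le\lambda\le4$,
\begin{equation}
 \max(\lambda-1,0)=\binom{\lambda}{2}-\binom{\lambda}{3}
 +\binom{\lambda}{4}.
\end{equation}
We thus arrive at (\ref{bound1}) with the following meaning of the terms.
$Q_1$ is the density of isolated plaquettes and $Q_1'$ that of radius
$\frac32$. For $k=2,3,4$, $Q_k=[f_P\binom{\lambda}{k}]$, where $\lambda$
is the number of leaves next to $P$.

To evaluate these densities, let $J$ be a set of plaquettes of one
chessboard colour. Its members share no bonds, nor do their neighbours,
and each bond of $J$ belongs to exactly one neighbour. Consider the
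product of $k$ bonds of a plaquette, multiplied by the indicator that the
plaquette is unfrustrated. Its average is $a_k$. With the indicator of
frustration the average is $b_k$. Expanding
$\prod_{P\in J}\frac12(1-\prod_{(ij)\in P}\tau_{ij})$, we find that the
probability for all of $J$ to be frustrated, with prescribed states of
the neighbours $P'$, is
\begin{equation}
 2^{-|J|}\sum_{A\subseteq J}(-1)^{|A|}
 \prod_{P':\,f_{P'}=0}a_{k(P',A)}\prod_{P':\,f_{P'}=1}b_{k(P',A)}.
 \label{fourier}
\end{equation}
Here $k(P',A)$ is the number of neighbours of $P'$ in $A$.

A single plaquette gives $Q_1$. For the other terms $J$ consists of
neighbours of a frustrated plaquette, all other neighbours of $J$ are
unfrustrated, and we use $b_2=0$, $b_3=-b_1$, $b_4=-b_0$. Each of the two
opposite pairs contributes $\frac14a_0^3(b_0a_0^3-2b_1a_1^3)$, and each
of the four perpendicular pairs contributes
$\frac14a_0^2(b_0a_0^3-2b_1a_1^3)$. Each of the four triples contributes
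$\frac14Q_3$, the three terms coming from $|A|=0,1,3$. The set of all
four neighbours gives
\begin{equation}
 Q_4=\tfrac1{16}\left\{b_0(a_0^8-a_1^4a_2^4)
 -4b_1a_0a_1^3(a_0^4-a_1^2a_2^2)\right\}.
\end{equation}
For $Q_1'$ the same four plaquettes have to be unfrustrated. This removes
the factor $(-1)^{|A|}$ from (\ref{fourier}) and reverses the sign of the
second term, so that (\ref{Qs}) follows.

The bound is very accurate at small $p$. Up to terms of order $p^4$,
\begin{eqnarray}
 &&b_0=4p-12p^2+16p^3,\qquad Q_1=12p^2-168p^3,\nonumber\\
 &&Q_2=120p^3,\qquad Q_3=12p^3,\qquad Q_4+Q_1'=28p^3,
\end{eqnarray}
and the right-hand side of (\ref{bound1}) is $-2+4p-16p^3+O(p^4)$. For
the opposite inequality, start from the ferromagnetic state and reverse
every spin which has three or more negative bonds and no neighbour of the
same kind. This gives $w(p)\le2p-8p^3+O(p^4)$. Hence (\ref{bound1})
reproduces the low-concentration expansion \cite{GJW} through third
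order.

\subsection{Lower bound (II)}
\label{lower2}

For the symmetric distribution a better result is
\begin{equation}
 e(\tfrac12)\ge-1-\frac1{\sqrt5}=-1.4472\ldots
 \label{bound2}
\end{equation}
To derive it we work in a block of $(L-1)^2$ plaquettes with Cartesian
coordinates $1\le i,j\le L-1$. Their $f_P$ are independent fair bits,
because each plaquette in turn has a bond which the earlier ones do not
contain. From now on we label plaquettes by $(u,t)=(i-j,i+j)$. The
neighbours of $(u,t)$ are its {\em parents} $(u\pm1,t-1)$ and its
{\em children} $(u\pm1,t+1)$.

We sweep through the block in the order of increasing $t$ and set
\begin{equation}
 x(u,t)=f(u,t)\,\{1-x(u-1,t-1)\}\,\{1-x(u+1,t-1)\}.
 \label{pca}
\end{equation}
A plaquette is {\em selected} if $x=1$, and {\em blocked} if it has a
selected parent. The selected plaquettes of the block form a packing.

Equation (\ref{pca}) is the hard-core probabilistic cellular automaton,
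whose Markovian stationary state is familiar from the theory of directed
animals \cite{Dhar,HMM}. We rederive this state in the form needed below.
Let $g=\frac12(\sqrt5-1)$, so that $g+g^2=1$, and consider the stationary
Markov chain with
\begin{equation}
 \Pr(0\to0)=g,\qquad \Pr(0\to1)=g^2,\qquad \Pr(1\to0)=1.
 \label{chain}
\end{equation}
Its density of ones is
\begin{equation}
 \alpha=\frac{g^2}{1+g^2}=\frac1{4-g^2}=\frac{5-\sqrt5}{10}
 =0.2763932\ldots
\end{equation}
We draw the boundary values of $x$ on the path $t=|u|$, $|u|\le L-1$,
from this chain, independently of the bonds. They serve only to start the
sweep.

A {\em front} is a path through the block and this boundary which has the
same end points as the boundary path and takes steps $(1,\pm1)$. The
following three rules hold.
\begin{itemize}
\item[(i)] The values of $x$ along any front are distributed as the chain
(\ref{chain}).
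\item[(ii)] Given these values, the later plaquettes are filled in
successively. Each unblocked one is selected by an independent fair coin.
\item[(iii)] Given all values of $x$, the $f_P$ of the blocked plaquettes
are independent fair bits.
\end{itemize}
Rules (ii) and (iii) are immediate from (\ref{pca}), which never consults
$f_P$ at a blocked plaquette. For (i), note that any front is reached
from the boundary path by repeatedly replacing a corner $(u,t-1)$ by
$(u,t+1)$. The new value is $0$ if one of $x(u\pm1,t)$ is $1$, and is
otherwise a fresh fair bit. This is exactly the conditional distribution
of one entry of the chain given all the others, since the sequences
$0\to0\to0$ and $0\to1\to0$ both have weight $g^2$. Each replacement thus
preserves the distribution.

By (i) every plaquette is selected with probability $\alpha$. Therefore
$w(\frac12)\ge\alpha$, which is (\ref{bound2}).

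\subsection{Lower bound (III)}
\label{lower3}

The sweep makes no use of the blocked plaquettes. We now use them to
construct, for large $L$, a packing of mean size greater than
$0.285506N$. This implies (\ref{main}).

A {\em run} is a maximal sequence $(u,t),(u+2,t),\ldots$ of selected
plaquettes. An {\em exchange} removes some selected plaquettes and
inserts blocked ones, one more than it removes. We use the translates of
the exchanges in Table~\ref{tab:ex}. An exchange is {\em available} if
the plaquettes to be removed are selected, and those to be inserted are
frustrated and have no other selected neighbours. The removed plaquettes
with $t=0$ then form a run, which we call the {\em head}. All children of
the head are inserted.

\begin{table}[htb]
\caption{Exchanges. In the first line $k=1,2,\ldots$.}
\label{tab:ex}
\begin{center}
\begin{tabular}{lll}
\hline
Type & Removed & Inserted\\
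\hline
A$_k$ & $(0,0),(2,0),\ldots,(2k-2,0)$ & $(-1,1),(1,1),\ldots,(2k-1,1)$\\
B$_\pm$ & $(0,0),(0,2)$ & $(-1,1),(1,1),(\pm1,3)$\\
C$_\pm$ & $(0,0),(\pm2,2)$ & $(-1,1),(1,1),(\pm1,3)$\\
\hline
\end{tabular}
\end{center}
\end{table}

The types A$_1$, B, C$_+$ and C$_-$ require different values of the
triple $x(-2,2)$, $x(0,2)$, $x(2,2)$. If B$_+$ and B$_-$ are both
available we keep only B$_+$, so that a run is the head of at most one
exchange. We ignore exchanges within distance ten of the border of the
block, which changes the mean numbers below by $O(L)$.

Let us compute the densities of available exchanges. Condition on
$x(0,0)=1$, and take a front through $(0,0),(1,1),(2,0),(3,1),(4,2)$ and
their mirror images. The two sides are then independent. We have
$x(2,0)=0$ with probability $g$. After that, $(3,1)$ blocks $(2,2)$ with
probability $g^2$ and leaves it unblocked with probability $g$. This
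gives the {\em side factors}
\begin{eqnarray}
 \Pr\{x(2,0)=0,\ x(2,2)=0\}&=&g^3+\tfrac12g^2\equiv s
 \approx0.4270510,\nonumber\\
 \Pr\{x(2,0)=0,\ x(2,2)=1\}&=&\tfrac12g^2 .
 \label{side}
\end{eqnarray}
The first event occurs together with $x(4,2)=0$ with probability
$g^3+\frac12g^3$, and hence together with $x(3,3)=1$ with probability
$\frac34g^3$. If $x(0,2)=1$, then $(3,3)$ is the only plaquette which can
block $(2,4)$. Under this further condition,
\begin{equation}
 \Pr\{x(2,0)=x(2,2)=x(2,4)=0\}=\tfrac12s+\tfrac38g^3\equiv s'
 \approx0.3020510 .
\end{equation}

For A$_k$ the front zigzags through the head, which is selected with
probability $\alpha g^{2(k-1)}$. The $k+1$ children must be frustrated,
and the $k$ unblocked plaquettes $(0,2),\ldots,(2k-2,2)$ must be
unselected. Each side contributes $s$. Since
\begin{equation}
 \sum_{k\ge1}g^{2(k-1)}\,2^{-(2k+1)}=\frac{\alpha}{2},
 \label{runs}
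\end{equation}
the total density of type A is
\begin{equation}
 G_{\rm A}=\tfrac12\alpha^2s^2\approx0.00696601 .
\end{equation}

For type B we need $f(\pm1,1)=1$, $x(0,2)=1$ and $x(0,4)=0$, which gives
a factor $\frac1{16}$. Both sides must satisfy the first event in
(\ref{side}). On at least one of them, say the right, we need in addition
$f(1,3)=1$ and $x(2,4)=0$, and such a side has weight $\frac12s'$. Thus
\begin{equation}
 G_{\rm B}=\frac{\alpha}{16}\left\{s^2-(s-\tfrac12s')^2\right\}
 \approx0.00183426 .
\end{equation}

For C$_+$ the three inserted plaquettes give $\frac18$, the conditions
$x(0,2)=x(2,4)=0$ give $\frac14$, and the sides give $s$ and
$\frac12g^2$. The last condition is $x(0,4)=0$. It has probability
$\frac34$, because $(1,3)$ is blocked and $(-1,3)$ is not. Including
C$_-$, we have
\begin{equation}
 G_{\rm C}=2\alpha\cdot\frac{3}{128}\cdot s\cdot\frac{g^2}{2}
 \approx0.00105668 .
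 \label{GC}
\end{equation}

\subsection{Conflicts between exchanges}
\label{conflict}

Two exchanges {\em conflict} if they insert neighbouring plaquettes. We
discard an exchange whenever a child of its head has a parent which is
inserted by another available exchange.

No conflict survives this step. Indeed, let $P'$, inserted by
${\cal E}'$, have a parent $P$ inserted by ${\cal E}$. If $P'$ is a child
of the head of ${\cal E}'$, then ${\cal E}'$ is discarded. Otherwise we
may translate and reflect so that this head is $(0,0)$ and $P'=(1,3)$. In
type C one parent of $P'$ is selected and the other is unblocked, so that
neither can be inserted. Hence ${\cal E}'$ is of type B and $P=(2,2)$.
Now $P$ has the parent $(1,1)$, which is inserted by ${\cal E}'$. If $P$
is a child of the head of ${\cal E}$, then ${\cal E}$ is discarded. If
not, the same argument shows that ${\cal E}$ is of type B with head
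$(3,-1)$. It then inserts the parent $(2,0)$ of $(1,1)$, and ${\cal E}'$
is discarded.

Carrying out all remaining exchanges together therefore yields a packing.
Different exchanges may have plaquettes in common, so we count the gain
run by run. Every inserted plaquette is a child of exactly one run. The
head of a remaining exchange has one more inserted child than it has
members. In any other run, each removed plaquette is the second one in an
exchange of type B or C. It has an inserted child of which it is the only
selected parent, so such a run loses nothing. The packing thus grows by
at least the number of remaining exchanges.

We have to bound the density $D$ of discarded exchanges. Only the first
or the last child of a head can have an inserted parent. We consider the
first and double the result. Place this child at $(2,2)$, so that the
head begins at $(3,1)$ and the inserted parent is $(1,1)$. Since
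$x(3,1)=1$ forces $x(2,0)=0$, the plaquette $(1,1)$ must be blocked by
$(0,0)$. Thus
\begin{equation}
 x(0,0)=x(3,1)=1,
 \label{pair}
\end{equation}
which by rule (i) has probability $\alpha g^3$. Put $\xi=x(0,2)$. We list
necessary conditions for each of the two exchanges, with their weights
relative to (\ref{pair}).

Consider first the exchange whose head begins at $(3,1)$. Its left side
factor is replaced by a condition on $x(1,3)$. This variable vanishes if
$\xi=1$ and is a fair bit if $\xi=0$. When $x(1,3)=0$, the possible types
are A, B and C$_+$. Type A has weight $\frac12\alpha s$ by (\ref{runs}).
Type B has weight at most $\frac1{16}\cdot\frac34\cdot s$, where we only
demand of the two candidates for the third insertion that one be
frustrated. Type C$_+$ has weight $\frac3{128}\cdot\frac12g^2$, as in
(\ref{GC}). When $x(1,3)=1$, only C$_-$ is possible, with weight
$\frac3{128}s$. The total weight for given $\xi$ is therefore at most
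$V_\xi$, where
\begin{eqnarray}
 V_1&=&\tfrac12\alpha s+\tfrac3{64}s+\tfrac3{256}g^2\approx0.0835112,
 \nonumber\\
 V_0&=&\tfrac12\left(V_1+\tfrac3{128}s\right)\approx0.0467601 .
\end{eqnarray}

Consider next the exchange which inserts $(1,1)$. There are five cases,
and we include the probability of the value of $\xi$ in each weight.
\begin{enumerate}
\item Type A, with a head ending at $(0,0)$. Here $\xi=0$ and the weight
is $\frac12\alpha s$.
\item Type B with head $(0,0)$. Here $\xi=1$ and the weight is at most
$\frac3{64}s$, as above.
\item Type C$_-$ with head $(0,0)$. Here $\xi=0$. Dropping the condition
on $x(0,4)$ leaves the weight $\frac1{32}\cdot\frac12g^2$. Type C$_+$ is
impossible because $(2,2)$ is blocked.
\item Type B$_+$ with head $(0,-2)$. Here $\xi=0$. The values $1,0,0,1$
on the front $(0,-2),(1,-1),(2,0),(3,1)$ have probability $\alpha g^3$.
The left side gives $s$, the conditions $x(0,0)=1$ and $\xi=0$ give
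$\frac14$, and the insertions give $\frac18$. The weight is at most
$\frac1{32}s$.
\item Type C$_-$ with head $(2,-2)$. Here $\xi=0$. The values $1,0,0$ on
the front $(2,-2),(3,-1),(4,0)$ have probability $\alpha g$. The left
side gives $\frac12g^2$. The conditions $x(2,0)=0$, $x(3,1)=1$ and
$\xi=0$ give $\frac18$, and the insertions give $\frac18$. After division
by $\alpha g^3$ the weight is at most $\frac1{128}$.
\end{enumerate}
The sums of these weights for $\xi=0$ and $\xi=1$ are
\begin{eqnarray}
 U_0&=&\tfrac12\alpha s+\tfrac1{64}g^2+\tfrac1{32}s+\tfrac1{128}
 \approx0.0861431,\nonumber\\
 U_1&=&\tfrac3{64}s\approx0.0200180 .
\end{eqnarray}

The weights of the two lists multiply. In every case the front can be
continued to $(5,1)$, $(6,2)$ and beyond from an unselected plaquette,
namely $(4,2)$ in the first four cases and $(4,0)$ in the last. By rule
(i) the chain on the right therefore has the distribution used for
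$V_\xi$. The other conditions retained in the two lists concern different
plaquettes. Their probabilities follow from rules (ii) and (iii), and
depend on the other list only through $\xi$. Consequently
\begin{equation}
 D\le2\alpha g^3\,(U_0V_0+U_1V_1)<0.0007439 .
\end{equation}
Collecting the results, we find that the final packing has density at
least
\begin{equation}
 \alpha+G_{\rm A}+G_{\rm B}+G_{\rm C}-D
 >0.2763932+0.0098569-0.0007439>0.285506 .
 \label{density}
\end{equation}
Thus $w(\frac12)>0.2855$, and (\ref{main}) is proved.

\subsection{Asymmetric distributions}
\label{asym}

The frustration variables are correlated when $p\ne\frac12$, but only
weakly so near the symmetric point. This leads to
\begin{equation}
 e(p)\ge-2+0.571\,\{1-6(1-2p)^4\}.
 \label{bound3}
\end{equation}
For the proof we may assume $6\theta^4<1$. Reveal the $f_P$ of the block
along the rows of the original lattice, from left to right and from
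bottom to top. Let $P$ lie outside the first row and the first column.
Its top and right bonds do not belong to the revealed plaquettes, and
their product has mean $\theta^2$.

The revealed region is simply connected. Given its frustration, its bonds
therefore have the form $\tau^0_{kl}\sigma_k\sigma_l$ with a fixed
$\tau^0$. The spins carry the weight
$\exp(K\sum\tau^0_{kl}\sigma_k\sigma_l)$, where $\tanh K=\theta$. Up to a
fixed sign, the product of the left and bottom bonds of $P$ is
$\sigma_i\sigma_j$, where $i$ and $j$ are the top left and bottom right
corners of $P$. These sites are not adjacent. In the revealed region $i$
has two bonds and $j$ at most three. Conditioning on all other spins, we
get
\begin{equation}
 |\langle\sigma_i\sigma_j\rangle|\le\tanh2K\,\tanh3K\le6\theta^2 .
\end{equation}

The conditional probability $q$ that $P$ is frustrated is thus always at
least $\rho=\frac12(1-6\theta^4)$. If we mark a frustrated $P$ with
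probability $\rho/q$, the marks are independent and have density $\rho$.
The same distribution arises from independent marks of density $\frac12$
when each is retained with probability $2\rho$. On average this thinning
retains a fraction $2\rho$ of the packing in (\ref{density}). Hence
$w(p)\ge0.2855\times2\rho$, which is (\ref{bound3}).

\subsection{Comparison of bounds}
\label{behaviour}

The bounds on the energy are evaluated in Table~\ref{tab:bounds}. At
$p=\frac12$ the distance from the numerical value is $0.158$ for the
bound of NS, $0.098$ for that of Kirkpatrick and about $0.06$ for the
explicit terms of Song. It is reduced to $0.027$ by (\ref{main}).

\begin{table}[htb]
\caption{Lower bounds on $e(p)$, rounded to three decimals.}
\label{tab:bounds}
\begin{center}
\begin{tabular}{cccccc}
\hline
$p$ & NS & $-2+b_0$ & $-2+b_0+Q_1$ & eq.~(\ref{bound1}) &
eq.~(\ref{bound3})\\
\hline
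0.05 & $-2$     & $-1.828$ & $-1.813$ & $-1.808$ & trivial\\
0.1  & $-2$     & $-1.705$ & $-1.674$ & $-1.659$ & trivial\\
0.2  & $-1.857$ & $-1.565$ & $-1.528$ & $-1.508$ & $-1.873$\\
0.3  & $-1.703$ & $-1.513$ & $-1.480$ & $-1.461$ & $-1.517$\\
0.4  & $-1.598$ & $-1.501$ & $-1.469$ & $-1.452$ & $-1.434$\\
0.5  & $-1.560$ & $-1.500$ & $-1.469$ & $-1.451$ & $-1.429$\\
\hline
\end{tabular}
\end{center}
\end{table}

For the toric code, (\ref{main}), (\ref{saturation}) and (\ref{cup1})
give
\begin{equation}
 p^*>0.1427,\qquad
 c(p)\le1-\frac{8}{\ln2}\,(0.1427-p)^2\quad(p\le0.1427).
\end{equation}
The lower estimate of the saturation point is thereby raised from
$0.1100$ to $0.1427$. The numerical value of the energy corresponds to
$p^*\approx0.1495$. The smaller of (\ref{cup1}) and (\ref{cup2}) lies
strictly below the upper bound $\min\{1,2H(p)\}$ of NS for all
$0<p<p^*$. For $p\ge p^*$ their bound is attained.

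\section{Summary and discussion}
\label{conclusion}

We have proved that the ground-state energy per spin of the symmetric
$\pm J$ model on the square lattice exceeds $-1.429$, which is within two
percent of the numerical value. For asymmetric distributions we have
obtained two explicit bounds, one of them exact through third order in
$p$. The number of error classes of the toric code has been shown to
saturate at a point which is fixed by the energy of the symmetric model.
Patterns with an error fraction below $0.1427$ accordingly reach only an
exponentially small part of all classes.

The method rests on the fact that the swept configuration is a Markov
chain along every front. Probabilities of local corrections are then
elementary, and longer exchanges can be added at the price of a longer
list of conflicts. Our result does not reach the value $-1.4219$ of
Hoever and Zittartz. We expect that a substantial further gain will
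require the sweep to be combined with radii larger than one, such as
those of \S\ref{lower1}. It would also be useful to find a solvable sweep
for correlated frustration, since (\ref{bound3}) loses its advantage
quickly as $p$ moves away from $\frac12$.

\end{document}
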